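\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
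\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fX}{\mathfrak X}
\newcommand{\kc}{k^\circ}
\newcommand{\Kc}{K^\circ}
\newcommand{\an}{^{\mathrm{an}}}
\newcommand{\Mt}{\overline M_{g,n}}
\newcommand{\Ms}{\overline{\mathcal M}_{g,n}}
\newcommand{\Mr}{\overline M^{\mathrm{trop}}_{g,n}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Tropical stable maps and realizable loci]{Tropicalization of stable maps and the classification of realizable loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T20; Secondary 14G22, 14H10}
\keywords{Tropical stable map, Berkovich space, continuity, polyhedrality, realizability}

\begin{abstract}
T.~Y.~Yu conjectured that the map sending a non-archimedean analytic stable map to its tropical stable map is continuous with polyhedral image. We prove this over every non-archimedean field, for every target and every piecewise linear tropicalization of the target. We then prove a converse: every compact rational polyhedral set of tropical stable maps is the tropicalization of a compact family of the same dimension. Finally, we determine which sets are entire realizable loci of quasi-projective strictly semi-stable formal schemes, when the residue field is infinite.
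\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a complete non-archimedean field, $X$ a $k$-analytic space, and $\tau\colon X\to\R^N$ a piecewise linear map. The basic example arises when $k$ is discretely valued and $X$ has a strictly semi-stable formal model $\fX$. Then $\tau$ is the retraction onto the dual complex $S_\fX$ of the special fiber, called the Clemens polytope.

In this example, and in the presence of a K\"ahler structure, Yu \cite{Yu} proved that the tropical curve of a stable map into $X$ varies continuously, and that the tropical curves so obtained form a polyhedral set. His tropical curves do not record the edges on which the map to $S_\fX$ is constant. In \cite[\S1]{Yu} he conjectured that both statements persist for \emph{tropical stable maps}, which retain these edges and their lengths. The lengths may be infinite, since the analytic curves may have nodes.

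Our results can be summarized as follows:
\begin{enumerate}[(i)]
\item The conjecture holds, without any hypothesis on $k$, $X$ or the piecewise linear map $\tau$.
\item Its conclusion is optimal: compactness and polyhedrality characterize the tropicalizations of compact families.
\end{enumerate}

To be precise, let $\Mt(\R^N)$ be the space of $n$-pointed genus $g$ tropical stable maps to $\R^N$. It is a Hausdorff space glued from extended polyhedra (Section~\ref{sec:tropical}). For $S\subset\R^N$, let $\Mt(S)$ be the subspace of maps with image in $S$. A family of $n$-pointed genus $g$ stable maps into $X$ over a $k$-analytic space $T$ gives a map of sets
\[\tau_T\colon T\longrightarrow\Mt(\R^N).\]

\begin{thm*}[Theorem~\ref{thm:main}]
\leavevmode
\begin{enumerate}[(i)]
\item The map $\tau_T$ is continuous.
\item If $T$ is compact, then $\tau_T(T)$ is compact and polyhedral, of dimension at most $\dim T$.
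\item Suppose moreover that $k$ is non-trivially valued and that the data are strictly analytic. Then the polyhedra are defined over $\Lambda=\Q\cdot\val(k^\times)$, and every $\Lambda$-rational point of $\tau_T(T)$ lifts to a rigid point of $T$. The inverse image of a compact $\Lambda$-polyhedral set of maps without infinite edges is a compact strictly analytic domain.
\end{enumerate}
\end{thm*}

\begin{cor*}[Yu's conjecture; Corollary~\ref{cor:Yu}]
In the setting of \cite{Yu}, let $\Ms(X,A)$ be the stack of stable maps of degree at most $A$. The tropicalization map $\Ms(X,A)\to\Mt(S_\fX)$ is continuous, and its image is compact and polyhedral.
\end{cor*}

For the converse, let $k$ be discretely valued, with $\Lambda=\Q$. A formal scheme $\fX$ is \emph{quasi-projective} if it is given as an open formal subscheme of the completion of a closed subscheme of a projective space over $\kc$. For such a strictly semi-stable $\fX$ with generic fiber $X$, let $\Mr(X,d)\subset\Mt(S_\fX)$ be the set of tropicalizations of all stable maps into $X$ of degree $d$. We call it the \emph{realizable locus}.

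This locus has some evident closure properties, since one can move marked points, normalize non-separating nodes and add contracted components. We call a set \emph{saturated} if it is closed under the tropical versions of these operations (Definition~\ref{def:saturated}).

\begin{thm*}[Theorems~\ref{thm:families} and~\ref{thm:loci}]
Let $S$ be any finite simplicial complex and let $Z\subset\Mt(S)$ be non-empty. Consider all quasi-projective strictly semi-stable formal schemes $\fX$ with $S_\fX=S$, and their generic fibers $X$.
\begin{enumerate}[(i)]
\item $Z$ is the tropicalization of a family of stable maps into some $X$, over a compact strictly analytic space of dimension at most $\delta$, if and only if $Z$ is compact and $\Q$-polyhedral of dimension at most $\delta$.
\item Assume that the residue field of $k$ is infinite. Then $Z=\Mr(X,d)$ for some $X$ and some $d>0$ if and only if $Z$ is compact, $\Q$-polyhedral and saturated.
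\end{enumerate}
\end{thm*}

For $n=0$, saturation is automatic in genus zero, and in any genus when there are no infinite edges. In particular, every non-empty compact rational polyhedral set of unpointed tropical curves in the sense of \cite{Yu} is an entire realizable locus. As in \cite{Yu}, the targets are compact but need not be proper. The converse is false for projective targets (Remark~\ref{rem:proper}), and we do not classify their realizable loci.

\medskip
\paragraph{\textbf{Discussions and related works}}
The case where $X$ is a point is due to Abramovich, Caporaso and Payne \cite{ACP}. For toric targets in equicharacteristic zero, Ranganathan \cite[Theorem D]{Ran2} proved continuity and polyhedrality for tropical stable maps. Christ, He and Tyomkin \cite{CHT} treat algebraic families of curves in toric varieties in any characteristic, and Keel and Yu \cite{KY} prove a continuity statement for log Calabi--Yau targets. These three works concern algebraic curves meeting a boundary divisor, hence tropical curves with unbounded legs, which we do not consider. Logarithmic families of curves and maps are tropicalized in \cite{GS,ACGS,CCUW}, and this suggests another route to the corollary for projective degenerations. Our first theorem requires neither algebraicity nor a semi-stable model of the target.

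The construction of $\Mt(\R^N)$ follows \cite{ACP,GS,Ran2}. From \cite{Yu,YuGromov} we take the idea of passing to a covering of $T$ on which the family has a nodal model. We obtain the model from the stack of stable maps to a product of projective spaces over $\Z$; this use of stable maps for semi-stable reduction is well known, see \cite{AO}. The model-theoretic input is a theorem of Martin \cite{Martin}, which is also used in \cite{Yu}. Vanishing cycles are not needed.

The result closest to our converse is Ranganathan's theorem \cite{Ran1} that each individual tropical curve is realized by a map to an Artin fan. Lemma~\ref{lem:divisors} is a version of this for families. Universality theorems of a different kind describe the realization spaces of a fixed tropical fan \cite{KP} and the cones of tropical maps of a fixed type \cite{CNS}.

\medskip
\paragraph{\textbf{Outline of the paper}}
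Section~\ref{sec:settings} fixes the conventions. In Section~\ref{sec:tropical} we construct the space of tropical stable maps, and in Section~\ref{sec:single} we tropicalize a single curve. Section~\ref{sec:local} expresses $\tau_T$, on a covering of $T$, through valuations of analytic functions. The first theorem is deduced in Section~\ref{sec:continuity}. The two parts of the converse occupy Sections~\ref{sec:families} and~\ref{sec:loci}.

\section{Basic settings}\label{sec:settings}

We write $\val=-\log|\cdot|$, and denote by $\kc$ and $\tilde k$ the valuation ring and the residue field of $k$. Unless stated otherwise, $k$ is non-trivially valued, all analytic spaces and domains are strictly $k$-analytic in the sense of Berkovich, and $\Lambda=\Q\cdot\val(k^\times)$. The definitions also make sense without these assumptions, with $\Lambda=\R$; we call this the \emph{general case}. Compact spaces are Hausdorff. The letter $K$ denotes a complete, algebraically closed, non-trivially valued extension of $k$.

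A \emph{family of curves} is a proper flat morphism whose geometric fibers are connected nodal curves of arithmetic genus $g$, together with $n$ disjoint sections in the smooth locus. No stability is assumed.

\begin{defin}
A map $\tau\colon X\to\R^N$ is \emph{piecewise linear} if every point has a neighborhood which is a finite union of affinoid domains, on each of which the coordinates of $\tau$ are valuations of invertible functions.
\end{defin}

Such maps are continuous and are preserved by pullback. A vertical Cartier divisor $D$ on any formal model of $X$ defines a piecewise linear function $\val D$, the valuation of a local equation.

Suppose that $k$ has a uniformizer $\varpi$, and normalize $\val\varpi=1$. A scheme or formal scheme $\fX$ of finite type over $\kc$ is \emph{strictly semi-stable} if it is Zariski locally smooth over some $\kc[T_0,\dots,T_m]/(T_0\cdots T_m-\varpi)$, and the non-empty intersections $D_J=\bigcap_{i\in J}D_i$ of the components $D_i$, $i\in I$, of its special fiber are geometrically irreducible. Its retraction map is $\tau=(\val D_i)_{i\in I}$. The image $S_\fX$ is the union of the faces $\Delta^J$, with $D_J\ne\emptyset$, of the simplex $\Delta^I=\{x\in\R^I_{\ge0}\mid\sum x_i=1\}$.

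\begin{defin}
A \emph{polyhedron} is a subset of $\R^m$ defined by finitely many weak linear inequalities with integer coefficients and constants in $\Lambda$. A subset of $(\R\cup\{\infty\})^m$ is \emph{polyhedral} if it is closed and meets each stratum $\R^J\times\{\infty\}^{J^c}$ in a finite union of polyhedra. Its dimension is the largest dimension of these polyhedra.
\end{defin}

\begin{thm}[Martin \cite{Martin}]\label{thm:Martin}
If $f_1,\dots,f_m$ are analytic functions on an affinoid space $Y$, then $(\val f_1,\dots,\val f_m)(Y)$ is polyhedral of dimension at most $\dim Y$.
\end{thm}
\begin{proof}
We recall how this follows from \cite{Ducros,Lipshitz}. We may assume $k$ algebraically closed. Passing to Zariski closed subspaces, it suffices to treat the trace $P$ of the image on $\R^m$. For invertible functions the statement is \cite[Theorem 3.2]{Ducros}. So $P$ meets every $\Lambda$-rational box in a finite union of polyhedra of dimension at most $\dim Y$, and $P$ is the closure of $P\cap\Lambda^m$. By the Nullstellensatz, the points of $P\cap\Lambda^m$ are those coming from $Y(k)$. By quantifier elimination \cite[Theorem 3.8.2]{Lipshitz}, they form a finite boolean combination of half-spaces of $\Lambda^m$. The closure of such a set is a finite union of polyhedra.
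\end{proof}

By a \emph{covering} we mean a composition of surjective morphisms between compact spaces, each of them quasi-\'etale or finite.

\begin{lem}\label{lem:covering}
Let $\pi\colon T'\to T$ be a covering. Then $\dim T'\le\dim T$ and $\pi$ is a topological quotient map. If $V\subset T$ is a subset such that $\pi^{-1}(V)$ is a compact analytic domain, then so is $V$.
\end{lem}
\begin{proof}
Only the last assertion needs an argument. For $\pi$ quasi-\'etale, use that a flat morphism sends compact domains to compact domains \cite[Corollary 5.11]{BL}. For $\pi$ finite, pass to adic spaces \cite{Huber}, where $\pi^{-1}(V)$ gives a quasi-compact open subset $V'$. Its two pullbacks to $T'\times_TT'$ have the same rigid points, so they coincide. Hence $V'$ is a union of fibers of $\pi$. As $\pi$ is closed and surjective, $\pi(V')$ is open and quasi-compact, and $V$ is the corresponding domain.
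\end{proof}

\section{The moduli space of tropical stable maps}\label{sec:tropical}

In this section we define $\Mt(\R^N)$ and describe its compact polyhedral subsets. It is convenient to allow unstable maps and edges of length zero.

\begin{defin}
A \emph{type} $\alpha$ consists of a finite connected graph $(V,E)$, loops being allowed, with marked vertices $\gamma_1,\dots,\gamma_n$, genera $g(v)\ge0$ such that $b_1+\sum g(v)=g$, and a \emph{weight vector} $w_e\in\Z^N$ for each oriented edge, which changes sign with the orientation. We let $\sigma_v$ be the sum of the weight vectors of the oriented edges leaving $v$.

Let $P_\alpha\subset[0,\infty]^E\times(\R^N)^V$ be the set of pairs $(\ell,h)$ such that
\[h(v')-h(v)=\ell(e)\,w_e\quad\text{for each edge $e$ from $v$ to $v'$}.\]
Here $\ell(e)=\infty$ is allowed only if $w_e=0$, and $\infty\cdot0=0$. A \emph{tropical map} is a type $\alpha$ with a point of $P_\alpha$. Its \emph{image} is the union of the points $h(v)$ and of the segments $[h(v),h(v')]$ given by the edges. We let $P^\circ_\alpha\subset P_\alpha$ be the locus where no length is zero.
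\end{defin}

\begin{defin}
Two tropical maps are \emph{equivalent} if they are related by isomorphisms and the following moves:
\begin{enumerate}[(M1)]
\item Contract an edge of length zero, adding the genera of its endpoints, or raising the genus by one if it is a loop.
\item Contract an edge of weight zero that ends at a univalent vertex of genus zero with at most one marking.
\item Erase an unmarked bivalent vertex $v$ with $g(v)=0$ and $\sigma_v=0$ lying on two distinct edges, and add their lengths.
\end{enumerate}
A tropical map is \emph{stable} if no move applies to it. A type is \emph{stable} if neither (M2) nor (M3) applies.
\end{defin}

For a tropical map $\Gamma$, let $\Gamma^\infty$ be the equivalent map in which each marking has been moved to a new genus zero leaf at the end of a new infinite edge.

\begin{lem}\label{lem:stabilization}
Each tropical map is equivalent to a stable one, unique up to isomorphism.
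\end{lem}
\begin{proof}
The moves lower the number of edges, which gives existence. If $h$ is constant and $2g-2+n\le0$, a stable map has one vertex and at most one loop. It is determined by the value of $h$ and the length of the cycle, and these are invariant under the moves.

In the other cases, contract the edges of length zero in $\Gamma^\infty$. Call a vertex special if it is marked, has positive genus, or has $\sigma_v\ne0$. Define the core as the smallest connected subgraph containing all special vertices and all cycles. A move changes the core at most by erasing a non-special bivalent vertex. If $\Gamma$ is stable, all non-special vertices of $\Gamma^\infty$ are at least trivalent, and the core is $\Gamma^\infty$. So $\Gamma^\infty$, and hence $\Gamma$, is determined by the equivalence class.
\end{proof}

\begin{defin}
Let $\Mt(\R^N)$ be the set of isomorphism classes of stable tropical maps, and $\iota_\alpha\colon P_\alpha\to\Mt(\R^N)$ the stabilization map. We use the finest topology for which all $\iota_\alpha$ are continuous. The \emph{strata} are the sets $\iota_\alpha(P^\circ_\alpha)$ with $\alpha$ stable. A subset $Z$ is \emph{polyhedral} if every $\iota_\alpha^{-1}(Z)$ is polyhedral. Its dimension is the supremum of $\dim(\iota_\alpha^{-1}(Z)\cap P^\circ_\alpha)$ over the stable types.
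\end{defin}

For $F\subset E$, let $P^F_\alpha\subset P_\alpha$ be the face where the edges of $F$ have length zero. Contracting $F$ and applying (M2) and (M3) as long as possible gives a stable type $\alpha_F$ and a continuous map $\rho_F\colon P_\alpha^F\to P_{\alpha_F}$, with $\iota_\alpha=\iota_{\alpha_F}\circ\rho_F$ on this face. Each coordinate of $\rho_F$ is a position coordinate or a sum of lengths. Taking $F=\emptyset$ shows that the stable types alone define the same topology. By Lemma~\ref{lem:stabilization},
\begin{equation}\label{eq:relation}
\iota_\alpha(p)=\iota_\beta(p')\iff\theta(\rho_F(p))=\rho_{F'}(p')\ \text{ for some }F,\ F',\ \theta\colon\alpha_F\xrightarrow{\sim}\beta_{F'},
\end{equation}
where it is understood that $p\in P^F_\alpha$ and $p'\in P_\beta^{F'}$. For the direct implication, take for $F,F'$ the sets of all edges of length zero.

\begin{prop}\label{prop:tropical}
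\leavevmode
\begin{enumerate}[(i)]
\item $\Mt(\R^N)$ is Hausdorff, and a compact subset meets only finitely many strata.
\item If $Q\subset P_\beta$ is compact and polyhedral, then so is $\iota_\beta(Q)$, and $\dim\iota_\beta(Q)\le\dim Q$.
\item A compact polyhedral set $Z$ is a finite union of sets $\iota_\alpha(\overline Q)$, where $Q\subset P_\alpha$ is a polyhedron in one stratum of the ambient space, $Q$ meets $P_\alpha^\circ$, and $\dim Q\le\dim Z$. If no member of $Z$ has an infinite edge, then these polyhedra are bounded.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Exhaust $\coprod P_\alpha$ by compact sets $B_m$, using the first $m$ types and the bound $|h|\le m$. The relation \eqref{eq:relation} is closed, so the quotients of the $B_m$ are compact Hausdorff. The space $\Mt(\R^N)$ is their colimit along closed embeddings. It is therefore Hausdorff, and each compact subset lies in the image of some $B_m$.

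(ii) By \eqref{eq:relation}, $\iota_\alpha^{-1}(\iota_\beta(Q))$ is the finite union of the sets $\rho_F^{-1}\theta^{-1}\rho_{F'}(Q\cap P_\beta^{F'})$. They are closed, and they are polyhedral because the maps involved are linear on each stratum. For $\alpha$ stable, only $F=\emptyset$ contributes on $P^\circ_\alpha$, and $\rho_\emptyset$ is the identity. This gives the bound on the dimension.

(iii) For the finitely many stable $\alpha$ whose stratum meets $Z$, decompose $\iota_\alpha^{-1}(Z)$ into polyhedra and keep those meeting $P^\circ_\alpha$. In each of them $P^\circ_\alpha$ is open and dense. The positions $h(v)$ are bounded on $Z$. So if $Q$ is unbounded, a ray in $Q$ issuing from a point of $P^\circ_\alpha$ converges to a point of $P^\circ_\alpha$ with an infinite edge, and this point maps to $Z$.
\end{proof}

\section{Adapted models and weight vectors}\label{sec:single}

In this section we tropicalize a single pointed nodal curve $C$ over $K$, equipped with a piecewise linear map $\phi\colon C\an\to\R^N$.

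A \emph{model} of $C$ is a family of curves $\cC$ over $\Kc$ with generic fiber $C$. Puncture the normalization of $C$ at the marked points and at the preimages of the nodes. Models of $C$ then correspond to semi-stable vertex sets of this smooth curve, and any finite set of points of type~2 lies in such a vertex set \cite[\S\S3--4]{BPR}. We write $x_v\in C\an$ for the point corresponding to a component $\cC_s^v$ of the special fiber.

The residue class of a smooth closed point of $\cC_s$ is an open disc. That of a node with local equation $xy=q$ is an open annulus if $q\neq0$, and a union of two discs meeting at a point if $q=0$.

\begin{defin}
A model is \emph{adapted} to $\phi$ if, on each residue class, the coordinates of $\phi$ are valuations of invertible functions.
\end{defin}

Adapted models exist. Indeed, cover $C\an$ by finitely many affinoid domains on which $\phi$ has this form, and take a vertex set containing their boundaries. Each residue class is connected, so it lies in one of these domains.

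The valuation of an invertible function is constant on a disc. On an annulus it is an affine function of $\val x$ with integer slope. So an adapted model defines a tropical map $\Gamma(\cC)$. Its graph is the dual graph of $\cC_s$, with the geometric genera and the markings. A node $xy=q$ has length $\val q$, we set $h(v)=\phi(x_v)$, and the weight vectors are the slopes of $\phi$. The infinite edges correspond to the nodes of $C$, and the image of $\Gamma(\cC)$ is $\phi(C\an)$.

\begin{lem}
The class $\trop(C,\phi)\in\Mt(\R^N)$ of $\Gamma(\cC)$ is independent of $\cC$, and invariant under extension of $K$.
\end{lem}
\begin{proof}
Two adapted models are dominated by a third. Enlarging the vertex set subdivides edges and attaches trees of genus zero vertices. Each tree lies in a disc on which $\phi$ is constant, and carries at most one marking. These changes are undone by (M2) and (M3). The base change of an adapted model is adapted and has the same tropical map.
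\end{proof}

For a family of curves $C\to T$ with a piecewise linear map $\phi\colon C\to\R^N$, we define $\tau_T(t)$ as the tropicalization of a geometric fiber over $t$. For a family of stable maps $f\colon C\to X$, we take $\phi=\tau\circ f$.

\begin{rem}
Contracting all edges of weight zero defines a continuous self-map of $\Mt(\R^N)$, induced by coordinate projections on the $P_\alpha$. Its composition with $\tau_T$ is the tropicalization map of \cite{Yu}. So Theorem~\ref{thm:main} implies the continuity and polyhedrality results of that paper.
\end{rem}

The next lemma is the counterpart of \cite[Lemmas 4.7 and 6.7]{Yu}.

\begin{lem}\label{lem:weights}
Let $\cL$ be a line bundle on a model $\cC$, and $\theta$ a nowhere vanishing section of $\cL$ over $C$. Put $\phi=\val\theta$, computed in local trivializations of $\cL$ on $\cC$. Then $\cC$ is adapted to $\phi$, and the weights of $\Gamma(\cC)$ satisfy
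\[|w_e|\le\sum_v\big|\deg\cL|_{\cC_s^v}\big|.\]
\end{lem}
\begin{proof}
The first assertion is clear. A constant multiple of $\theta$ reduces to a non-zero rational section of $\cL$ on the normalization of $\cC^v_s$. By the slope formula \cite[Theorem 5.15]{BPR}, its orders of vanishing are the outgoing slopes of $\phi$ at $x_v$. Hence $\sigma_v=\deg\cL|_{\cC_s^v}$.

If $w_e\neq0$, choose $c$ strictly between the values of $h$ at the ends of $e$, and different from all $h(v)$. The sum of $\sigma_v$ over the vertices with $h(v)<c$ equals the sum of $|w_{e'}|$ over the edges crossing the level $c$. This gives the bound.
\end{proof}

\section{Local structure of tropicalization in families}\label{sec:local}

This section is devoted to the following statement.

\begin{prop}\label{prop:local}
Let $C\to T$ be a family of curves over a compact space, and let $\phi\colon C\to\R^N$ be piecewise linear. There is a covering $\coprod T_j\to T$ by finitely many affinoid spaces with the following property. For each $j$ there are a type $\alpha$, functions $q_e\in\cO(T_j)$ and tuples $u_v\in(\cO(T_j)^\times)^N$ such that
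\[\Phi=\big((\val q_e)_e,(\val u_v)_v\big)\]
maps $T_j$ to $P_\alpha$, and $\tau_{T_j}=\iota_\alpha\circ\Phi$.
\end{prop}

We first express $\phi$ through maps to projective spaces. Statements of this kind are familiar in the theory of model functions (cf.\ \cite{BFJ}); we need one over an affinoid base. For a form $F$ of degree $m$ in $x_0,\dots,x_r$ and for $c\in\val(k^\times)$, put
\[\nu(F)=\val F-m\min_l\val x_l,\qquad \nu_c(F)=\min(\nu(F),c).\]

\begin{lem}\label{lem:forms}
Let $A$ be an affinoid algebra, $C\subset\bP^r_A$ a closed subscheme, and $\phi$ a piecewise linear function on $C\an$. There are two finite families $(F_j)$, $(G_j)$ of forms, all of the same degree and each family without common zero on $C$, such that $\phi=\min_j\nu(F_j)-\min_j\nu(G_j)$.
\end{lem}
\begin{proof}
The functions of this shape are piecewise linear. They form a group $\cG$ which is closed under $\min$ and $\max$ and contains all $\nu_c(F)$.

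On the affinoid domain $C_l=\{\nu(x_l)=0\}$, the functions $F/x_l^m$ are dense. By the Gerritzen--Grauert theorem, $C\an$ is a finite union of rational domains
\[V=\{x\in C_l\mid \nu(H_0)\le \nu(H_j)\text{ for all }j\}\]
on which $\phi$ is the valuation of a unit. Here the $H_j$ are forms of the same degree without common zero on $C_l$. Approximating the unit, we get $\phi=\nu(F)-\nu(G)$ on $V$, for two forms $F,G$ without zero on $V$. For large $c$, consider the elements
\[\phi_V=\nu_c(F)-\nu_c(G),\qquad\psi_V=\max\big(\nu_c(x_l),\ \max_j(\nu_c(H_0)-\nu_c(H_j))\big)\]
of $\cG$. Then $\phi_V=\phi$ on $V$, and $\psi_V$ is non-negative with zero set $V$.

By Theorem~\ref{thm:Martin}, the image of $(\phi-\phi_V,\psi_V)$ is a finite union of polytopes in the closed upper half-plane. It meets the horizontal axis only at the origin. Looking at the vertices, we find an integer $M$ with $|\phi-\phi_V|\le M\psi_V$ for all $V$. Therefore $\phi=\min_V(\phi_V+M\psi_V)\in\cG$.
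\end{proof}

\begin{defin}
Let $\cC\to U$ be a family of curves over a scheme. A \emph{chart} consists of a graph $G=(V,E)$ with genera and markings, functions $q_e\in\cO(U)$ for $e\in E$, and sections $\xi_v$ of the smooth locus for $v\in V$, such that for every geometric point $u$ of $U$:
\begin{enumerate}[(i)]
\item the dual graph of $\cC_u$ is obtained from $G$ by contracting the edges with $q_e(u)\neq0$;
\item $\xi_v(u)$ lies on the component given by the image of $v$;
\item at the node given by a remaining edge $e$, the family is \'etale locally $xy=q_e$.
\end{enumerate}
\end{defin}

Charts pull back under base change. It is standard that a family over a noetherian scheme has a chart on an \'etale neighborhood of any geometric point, with $G$ the dual graph at that point (cf.\ \cite{ACP,CCUW}). Indeed, the non-smooth locus is finite and unramified, so it splits \'etale locally into closed subschemes $\{q_e=0\}$ along which (iii) holds. The $\xi_v$ exist by smoothness. Conditions (i) and (ii) hold at all generizations of the point by specialization of dual graphs. They are constructible, so they hold in a neighborhood.

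\begin{lem}\label{lem:chart}
Let $\cC\to U$ have a chart and let $t\in U(\Kc)$. Suppose that $\cC_t$ is adapted to a map $\phi$ on its generic fiber $C_t$, and put $p=\big((\val q_e(t))_e,(\phi(\xi_v(t)))_v\big)$. Then $p\in P_\alpha$ for a type $\alpha$ on $G$ whose non-zero weight vectors occur in $\Gamma(\cC_t)$. For every type $\alpha$ on $G$ with $p\in P_\alpha$, we have $\trop(C_t,\phi)=\iota_\alpha(p)$.
\end{lem}
\begin{proof}
The graph of $\Gamma(\cC_t)$ is obtained from $G$ by contracting the edges with $\val q_e(t)=0$, and the other edges have length $\val q_e(t)$. The map $\phi$ is constant on the residue disc of $\xi_v(t)$. By continuity, $\phi(\xi_v(t))$ is the position of the image of $v$. Giving weight zero to the contracted edges proves the first assertion. The second holds because $p$ determines the weight vector of every edge of positive length.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
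We may replace $T$ by a covering and treat its connected components separately.

\smallskip\noindent\emph{Step 1.}
\'Etale locally at $t\in T$, the smooth locus of $C\to T$ has sections meeting every geometric component of $C_t$. They define a line bundle which is ample on $C_t$. Ampleness on fibers is an open condition, and a power of a fiberwise ample bundle gives a projective embedding locally on the base \cite[\S3.2]{Conrad}. By compactness and relative GAGA, we may thus assume that $T$ is connected and affinoid with algebra $A$, and that $C$ comes from a family of curves in $\bP^r_A$.

\smallskip\noindent\emph{Step 2.}
Apply Lemma~\ref{lem:forms} to each coordinate $\phi^i$. The embedding and the resulting families of forms $(F^i_j)_j$ and $(G^i_j)_j$ define a morphism
\[f\colon C\longrightarrow\bP=\bP^r\times\prod_{i=1}^N(\bP^{r_i}\times\bP^{r'_i}).\]
It is a closed immersion on each fiber, hence a family of stable maps, of some degree $d$ for $\cO(1,\dots,1)$. Regard $\bP$ as a scheme over $\Z$, and let $\cL^i=\cO_{\bP^{r_i}}(-1)\otimes\cO_{\bP^{r_i'}}(1)$. Since $F^i_j$ and $G^i_j$ have the same degree, $f^*\cL^i$ has a canonical trivialization $\theta^i$. In integral trivializations of $\cL^i$,
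\[\val\theta^i=\min_j\nu(F^i_j)-\min_j\nu(G_j^i)=\phi^i.\]

\smallskip\noindent\emph{Step 3.}
The stack $\Ms(\bP,d)$ is a proper Artin stack over $\Z$ with finite diagonal \cite[\S2]{AO}. A stack of finite type over a noetherian base with quasi-finite diagonal admits a finite surjective morphism from a scheme \cite[Theorem 2.7]{EHKV}. Let $W\to\Ms(\bP,d)$ be such a morphism. The scheme $W$ is proper over $\Z$, and carries a family $\cC\to W$ with a map to $\bP$. After a finite surjective base change of $A$, the stable map $f$ is pulled back along a morphism $\Spec A\to W$.

Cover $W$ by finitely many affine \'etale $U\to W$ on which $\cC$ has a chart and the line bundles $\xi_v^*\cL^i$ are trivialized. Let $U^\circ\subset U_k\an$ be the affinoid domain whose $K$-points are $U(\Kc)$, and put $T_U=T\times_{W_k\an}U^\circ$. This space is affinoid, because $W$ is separated, and it is quasi-\'etale over $T$. The $T_U$ cover $T$, since $W(K)=W(\Kc)$ and $\Kc$ is strictly henselian.

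\smallskip\noindent\emph{Step 4.}
On $T_U$ we have the functions $q_e$ of the chart and the units $u_v^i=\xi_v^*\theta^i$. They define $\Phi$. A point $t\in T_U(K)$ gives a point of $U(\Kc)$, hence a model $\cC_t$ of $C_t$ mapping to $\bP$. On each component of its special fiber, $|\deg\cL^i|\le\deg\cO(1,\dots,1)$. By Lemma~\ref{lem:weights}, the model is adapted to $\phi$, and its weight vectors lie in $[-d,d]^N$.

There are finitely many types $\alpha$ on the graph of the chart with weight vectors in this box. By Lemma~\ref{lem:chart}, the sets $\Phi^{-1}(P_\alpha)$ cover $T_U$, and $\tau_{T_U}=\iota_\alpha\circ\Phi$ on each of them. Finally, $\Phi^{-1}(P_\alpha)$ is an affinoid domain. It is defined by the conditions $|q_e|^{w_e^i}=|u^i_{v'}/u^i_v|$, where $e$ is oriented from $v$ to $v'$ so that $w_e^i\ge0$. These domains are the required $T_j$.
\end{proof}

\section{Continuity and polyhedrality}\label{sec:continuity}

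We now prove the first theorem, for arbitrary families of nodal curves. A point of $\Mt(\R^N)$ is \emph{$\Lambda$-rational} if its lengths and position coordinates lie in $\Lambda\cup\{\infty\}$.

\begin{thm}\label{thm:main}
Let $C\to T$ be a family of curves and $\phi\colon C\to\R^N$ a piecewise linear map.
\begin{enumerate}[(i)]
\item The map $\tau_T\colon T\to\Mt(\R^N)$ is continuous.
\item If $T$ is compact, then $\tau_T(T)$ is compact and polyhedral of dimension at most $\dim T$.
\item Let $T$ be compact. Every $\Lambda$-rational point of $\tau_T(T)$ is the image of a rigid point. If $Z$ is a compact polyhedral set of maps without infinite edges, then $\tau_T^{-1}(Z)$ is a compact analytic domain.
\end{enumerate}
Assertions (i) and (ii) also hold in the general case.
\end{thm}
\begin{proof}
Every point of $T$ has a neighborhood which is a finite union of affinoid domains, so we may assume $T$ compact throughout. Take $T_j$, $\alpha$ and $\Phi$ as in Proposition~\ref{prop:local}.

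The maps $\iota_\alpha\circ\Phi$ are continuous and $\coprod T_j\to T$ is a quotient map. This proves (i). The set $\Phi(T_j)$ is compact and polyhedral of dimension at most $\dim T$, by Theorem~\ref{thm:Martin}. Now (ii) follows from Proposition~\ref{prop:tropical}(ii).

Let $z\in\iota_\alpha(\Phi(T_j))$ be $\Lambda$-rational. The non-empty polyhedral set $\iota_\alpha^{-1}(z)\cap\Phi(T_j)$ contains a point $p$ with coordinates in $\Lambda\cup\{\infty\}$. Then $\Phi^{-1}(p)$ is a non-empty Zariski closed subset of an affinoid domain, so it contains a rigid point.

Let $Z$ be as in (iii). By Proposition~\ref{prop:tropical}(iii) and \eqref{eq:relation}, $\iota_\alpha^{-1}(Z)$ is a finite union of sets $\rho_F^{-1}(Q)$, with $Q$ a bounded polyhedron with finite coordinates. To describe $\Phi^{-1}(\rho_F^{-1}(Q))$, first impose $|q_e|=1$ for $e\in F$, and positive lower bounds on the products of the $|q_e|$ that give the length coordinates of $\rho_F$. These products are invertible on the resulting affinoid domain, so the inequalities of $Q$ cut out an affinoid domain. We conclude by Lemma~\ref{lem:covering}.

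In the general case, choose $K$ with $\val(K^\times)=\R$. All the data become strictly analytic over $K$. The map $T_K\to T$ is a continuous surjection of compact spaces, compatible with tropicalization, and $\dim T_K=\dim T$. So (i) and (ii) for $T_K$ imply them for $T$.
\end{proof}

\begin{cor}\label{cor:Yu}
Let $k$ be discretely valued, and let $X$ have a strictly semi-stable formal model $\fX$ and a K\"ahler structure as in \cite{Yu}. Then $\Ms(X,A)\to\Mt(S_\fX)$ is continuous, with compact polyhedral image.
\end{cor}
\begin{proof}
By non-archimedean Gromov compactness \cite{YuGromov}, the stack $\Ms(X,A)$ has a compact atlas $T$. Its underlying topological space is a quotient of $T$. Apply Theorem~\ref{thm:main} to the family over $T$.
\end{proof}

\begin{cor}\label{cor:projective}
The tropicalizations of the stable maps of degree $d$ into $X$ form a compact polyhedral set in each of the following cases:
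\begin{enumerate}[(i)]
\item $X$ is a projective $k$-scheme with any piecewise linear map $X\an\to\R^N$;
\item $X$ is the generic fiber of a quasi-projective strictly semi-stable formal scheme $\fX$, with its retraction map.
\end{enumerate}
\end{cor}
\begin{proof}
(i) As in Step 3 above, a proper $k$-scheme surjects onto $\Ms(X,d)$. Apply Theorem~\ref{thm:main} to its analytification.

(ii) Let $\fX$ be open in the completion of $\cX\subset\bP^r_{\kc}$. A closed subscheme of $\cX_s$ cut out by forms $F_j$ over $\kc$ gives a piecewise linear function $\min_j\nu_1(F_j)$ on $\cX_k\an$. The closures of the $D_i$ give an extension of $\tau$, and $\cX_s\setminus\fX_s$ gives a function $\psi$ with zero set $X$. Apply (i) to $(\tau,\psi)$. A stable map lands in $X$ if and only if the last coordinate of its tropicalization vanishes at every vertex, which is a closed polyhedral condition.
\end{proof}

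\section{Realization of polyhedral sets by families}\label{sec:families}

From now on $k$ is discretely valued, $\val\varpi=1$ and $\Lambda=\Q$. We fix $I=\{1,\dots,r\}$, a subcomplex $S\subset\Delta^I$ containing all the vertices, and a non-empty subset $Z\subset\Mt(S)$.

\begin{thm}\label{thm:families}
The following are equivalent:
\begin{enumerate}[(i)]
\item $Z$ is compact and polyhedral of dimension at most $\delta$.
\item There are a quasi-projective strictly semi-stable formal scheme with Clemens polytope $S$, and a family of stable maps into its generic fiber over a compact space $T$, such that $\dim T\le\delta$ and $\tau_T(T)=Z$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} shows that (ii) implies (i). Assume (i). We first construct the curves, and then a target containing them.

\begin{lem}\label{lem:divisors}
There are a flat affine $\kc$-scheme $\cT_0$ of finite type, a projective family of curves $\cC_0\to\cT_0$ with a chart over each connected component, and effective Cartier divisors $E_1,\dots,E_r$ on $\cC_0$ with sum $\dv\varpi$, such that the following holds. If $T$ is the generic fiber of the completion of $\cT_0$ and $\phi=(\val E_i)_i$, then $\dim T\le\delta$ and $\tau_T(T)=Z$.
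\end{lem}
\begin{proof}
We may take disjoint unions. The polyhedra of Proposition~\ref{prop:tropical}(iii) contain no line, so we can triangulate the cones over them. We may thus assume that $Z=\iota_\alpha(\overline Q)$, where no length vanishes identically on $Q$, and
\[Q=\Big\{\sum_{j=0}^my_j\,(\ell_j,h_j)\ \Big|\ y_j\ge0,\ y_0+\dots+y_b=1/M\Big\},\qquad b\le m\le\delta.\]
Here $M$ is a positive integer, and we omit the coordinates of the edges that are infinite on $Q$. The vectors $(\ell_j,h_j)$ have non-negative integer entries and satisfy the linear equations of $P_\alpha$. The sum $\sum_ih_j^i(v)$ equals $M$ for $j\le b$ and $0$ for $j>b$. Note that $\sum_iw_e^i=0$ for every edge, and that loops have weight zero.

\smallskip\noindent\emph{Step 1.}
Let $\cV=\Spec\kc[t_0,\dots,t_m]/((t_0\cdots t_b)^M-\varpi)$, and let $o$ be a geometric point where all $t_j$ vanish. Put
\[u_v^i=\prod_jt_j^{h_j^i(v)},\qquad q_e=\prod_jt_j^{\ell_j(e)},\]
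except that $q_e=0$ for the infinite edges. All $q_e$ vanish at $o$, and $\prod_iu_v^i=\varpi$. If $e$ goes from $v$ to $v'$ and $w^i_e\ge0$, then
\begin{equation}\label{eq:monomials}
u^i_{v'}=u^i_v\,q_e^{w_e^i}.
\end{equation}

Add three auxiliary markings at each vertex of $\alpha$, and choose a stable curve over the algebraic closure of $\tilde k$ with the resulting dual graph. Take a chart on an \'etale neighborhood $U$ of this curve in the moduli stack of stable pointed curves over $\kc$. After shrinking, the functions of the chart define a smooth morphism $U\to\bA^E_{\kc}$, by the deformation theory of nodes \cite{DM,Knudsen}. So $\cV\times_{\bA^E}U\to\cV$ has a section over a connected affine \'etale neighborhood $\cT_0$ of $o$. Forgetting the auxiliary markings, without contracting, we get a projective family $\cC_0\to\cT_0$ with a chart $(q_e,\xi_v)$ on the graph of $\alpha$.

\smallskip\noindent\emph{Step 2.}
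We define $E_i$ along the fiber over $o$, as is usual in logarithmic geometry. At the smooth points of the component $v$, use the equation $u_v^i$. At a node $e$ from $v$ to $v'$, write the family as $xy=q_e$, with $x$ a coordinate on the branch of $v$. Use the equation $u_v^ix^{w_e^i}$ if $w_e^i\ge0$, and $u_{v'}^iy^{-w_e^i}$ otherwise. By \eqref{eq:monomials}, these equations agree up to units along the fiber, and their product over $i$ is $\varpi$.

They therefore define sections, along the fiber over $o$, of the \'etale sheaf $\cO_{\cC_0}/\cO_{\cC_0}^\times$. By proper base change for sheaves of sets \cite[XII, 5.1]{SGA4}, these sections extend to $\cC_0$ after replacing $\cT_0$ by a smaller \'etale neighborhood of $o$. Shrinking again, we may assume that their product is $\varpi$, and that the $i$-th one pulls back to $u_v^i$ under $\xi_v$. They define effective Cartier divisors $E_i$ with sum $\dv\varpi$.

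\smallskip\noindent\emph{Step 3.}
For $t\in\cT_0(\Kc)$, put $y_j=\val t_j$. The model $\cC_{0,t}$ is adapted to $\phi$, so Lemma~\ref{lem:chart} gives
\[\tau_T(t)=\iota_\alpha\Big(\sum_jy_j(\ell_j,h_j)\Big).\]
It remains to see that every $y\in[0,\infty]^{m+1}$ with $y_0+\dots+y_b=1/M$ occurs. Over a large $K$, choose a point of $\cV(\Kc)$ with valuations $y$, such that the $t_j$ with $y_j=0$ have algebraically independent residues over $\tilde k$. Its reduction is a generization of $o$, so it lies in the image of $\cT_0$. By Hensel's lemma the point lifts to $\cT_0(\Kc)$.
\end{proof}

\begin{lem}\label{lem:ambient}
There is a morphism $\cY\to\cT$ of flat projective $\kc$-schemes, with $\cT_0$ open in $\cT$ and $\cY|_{\cT_0}=\cC_0$, and a closed immersion of $\cY$ into a projective strictly semi-stable $\kc$-scheme $\cP$, such that:
\begin{enumerate}[(i)]
\item the special fiber of $\cP$ has components $D_0,\dots,D_r$, with non-empty intersection;
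\item $D_i|_{\cC_0}=E_i$ for $i\ge1$, and $D_0\cap\cY=\cY_s\setminus\cC_0$ as sets.
\end{enumerate}
\end{lem}
\begin{proof}
Take schematic closures in projective embeddings to obtain $\cY\to\cT$. Blow up the reduced closed subscheme $\cY_s\setminus\cC_0$, and call the exceptional divisor $E_0$. Since the center lies in the special fiber, $\dv\varpi-E_0$ is effective. This divisor contains the schematic closure of $E_1$. Blowing up that closure extends $E_1$ to an effective Cartier divisor with $\dv\varpi-E_0-E_1$ effective. Continue in this way up to $E_{r-1}$, and extend $E_r$ by the remainder. None of these blow-ups changes $\cC_0$, and now $E_0+\dots+E_r=\dv\varpi$ on $\cY$.

Write each $\cO(E_j)$ as a difference of very ample line bundles. We get an embedding of $\cY$ in a product $\cP_0$ of projective spaces, such that $\cO(E_j)$ is the restriction of a line bundle $L_j$.

We construct inductively projective strictly semi-stable schemes $\cP_j\supset\cY$ with special fiber $D_0+\dots+D_{j-1}+R_j$. These components will have non-empty intersection, with $D_i|_\cY=E_i$ and $R_j|_\cY=E_j+\dots+E_r$. Given $\cP_j$ with $j<r$, let $s$ be the canonical section of $\cO(R_j)$ and put $L_j'=\cO(R_j)\otimes L_j^{-1}$. Let $\cP_{j+1}$ be the conic bundle
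\[xy=sz^2\]
in the projective completion of the total space of $L_j\oplus L'_j$. The preimage of $R_j$ splits into $D_j=\{x=s=0\}$ and $R_{j+1}=\{y=s=0\}$; we keep the names of the other components for their preimages.

Along $z=0$ the conic bundle is smooth over $\cP_j$. Where $z\ne0$, one variable of the local equation of $\cP_j$ is replaced by $xy$. So $\cP_{j+1}$ has the required local form. Each intersection of its components is fibered in conics, lines or points over one for $\cP_j$. It is thus non-empty, smooth and geometrically connected. The canonical sections of $\cO(E_j)$ and $\cO(E_{j+1}+\dots+E_r)$ lift $\cY$ to the locus $z\ne0$, where $D_j$ and $R_{j+1}$ have equations $x$ and $y$. This completes the induction. Take $\cP=\cP_r$ and $D_r=R_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Remove from the completion of $\cP$ all $D_J$ such that $\Delta^J$ is not a face of $S$; in particular, remove $D_0$. The resulting formal scheme has Clemens polytope $S$ and generic fiber $\tau^{-1}(S)$. The curves over $T$ are embedded in $\cP_k\an$, so they are stable maps. By Lemmas~\ref{lem:divisors} and~\ref{lem:ambient}, their tropicalizations form the set $Z$. Since $Z\subset\Mt(S)$, they lie in $\tau^{-1}(S)$.
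\end{proof}

\section{Classification of realizable loci}\label{sec:loci}

We keep the notation of Section~\ref{sec:families}. In the next definition the genus is allowed to vary, and markings are labeled by subsets of $\{1,\dots,n\}$. A \emph{ghost} is a constant tropical map with positive lengths, possibly marked and possibly unstable.

\begin{defin}\label{def:saturated}
Consider the following operations on a tropical stable map $\Gamma$, each followed by stabilization:
\begin{enumerate}[(O1)]
\item Forget a marking.
\item Delete a non-separating infinite edge.
\item Replace an infinite edge of $\Gamma^\infty$ by a ghost, joined to the two former endpoints by infinite edges.
\item Join a ghost by an infinite edge to a point of $\Gamma^\infty$ at finite distance from a vertex of $\Gamma$.
\end{enumerate}
The set $Z$ is \emph{saturated} if it contains every $n$-pointed genus $g$ map obtained from one of its members by a finite sequence of these operations.
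\end{defin}

Suppose that $n=0$ and that no member of $Z$ has a non-separating infinite edge. Then $Z$ is saturated. Indeed, the operations cannot destroy a cycle of the initial map. So whatever has been added ends up with genus zero, and disappears on stabilization.

\begin{thm}\label{thm:loci}
Assume that $\tilde k$ is infinite. The following are equivalent:
\begin{enumerate}[(i)]
\item $Z$ is compact, polyhedral and saturated.
\item $Z=\Mr(X,d)$ for some $d>0$, where $X$ is the generic fiber of a quasi-projective strictly semi-stable formal scheme with Clemens polytope $S$.
\end{enumerate}
\end{thm}

The proof uses two lemmas. For a non-constant map from a pointed nodal curve $C$ over $K$ to $X$, consider the operations:
\begin{enumerate}[({A}1)]
\item Forget a marked point.
\item Normalize a non-separating node.
\item Insert a contracted connected pointed nodal curve at a node or at a marked point. In the latter case the marking moves to the new curve.
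\item Attach such a curve at an unmarked smooth point.
\end{enumerate}
They preserve the degree. Stabilizing the resulting map does not affect its tropicalization, by (M2) and (M3).

\begin{lem}\label{lem:operations}
Each of (A1)--(A4) changes the tropicalization $\Gamma$ by one of (O1)--(O4). Conversely, after an extension of $K$, each of (O1)--(O4) applied to $\Gamma$ arises in this way.
\end{lem}
\begin{proof}
Let $\cC$ be an adapted model. Reversing the moves (M2) and (M3), we see that $\Gamma(\cC)^\infty$ is a subdivision of $\Gamma^\infty$ with some unmarked contracted trees of genus zero attached. Its infinite edges correspond to the nodes and marked points of $C$.

For (A4), choose $\cC$ so that the attaching point specializes to an unmarked smooth point. Each operation can then be performed on models, by normalizing or gluing along sections. The operations (A1) and (A2) give (O1) and (O2). The operation (A3) at an edge of the subdivided $\Gamma^\infty$ gives (O3). In the remaining cases, the effect after pruning is to join a ghost by an infinite edge to a vertex of the subdivided $\Gamma^\infty$. This is (O4) if that vertex is at finite distance from a vertex of $\Gamma$. Otherwise it is (O3), the vertex being counted as part of the ghost.

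Conversely, take $\val(K^\times)=\R$. Every ghost, with its attaching vertices, comes from a pointed model, since the nodes of a curve can be smoothed independently. An infinite edge of $\Gamma^\infty$ contains an infinite edge of $\Gamma(\cC)^\infty$. Applying (A2) or (A3) there realizes (O2) or (O3). A point as in (O4) is a point of type~2 of $C\an$, hence a vertex of a larger adapted model. Applying (A4) at a point that specializes to an unmarked smooth point of the corresponding component realizes (O4). The case of (O1) is clear.
\end{proof}

The next lemma is a Bertini argument in the manner of Kleiman and Altman \cite{KA}.

\begin{lem}\label{lem:hypersurface}
Assume that $\tilde k$ is infinite. Let $\cY$ be a flat closed subscheme of a projective strictly semi-stable scheme $\cP'$, and let $M>\max(1,\dim\cY_s)$. Embed $\cY$ in $\cP''=\cP'\times\bP^M$ using a $\kc$-point of $\bP^M$. Let $L$ be very ample on $\cP''$ and let $d>0$. There is a hypersurface $\cX\subset\cP''$ containing $\cY$ such that:
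\begin{enumerate}[(i)]
\item $\cX$ is strictly semi-stable with the same Clemens polytope as $\cP''$, and its retraction map is the restriction of that of $\cP''$;
\item for every $K$, each integral curve in $\cX_K$ of degree at most $d$ lies in $\cY_K$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cI$ be the ideal of $\cY$, and choose $m_0$ such that $\cI\otimes L^{m_0}$ is globally generated. For $m>m_0$, consider the finite free $\kc$-module $V_m=H^0(\cP'',\cI\otimes L^m)$.

We claim that a general element of $V_m\otimes\tilde k$ is transverse to all strata $D_J\times\bP^M$. Off $\cY_s$ this is Bertini's theorem, since the linear system defines an immersion there. Along $\cY$, differentiation in the direction of $\bP^M$ gives a surjection $\cI\otimes L^m\to(L^m|_\cY)^{\oplus M}$. As $M>\dim\cY_s$, the image of a general section vanishes nowhere on $\cY_s$. This proves the claim. The strata have dimension at least two, so their hypersurface sections are non-empty and geometrically connected. Since $\tilde k$ is infinite, we conclude that (i) holds for all sections in some class of $V_m/\varpi V_m$.

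The geometrically integral curves of degree at most $d$ in $\cP''_k$ that are not contained in $\cY_k$ are parametrized by a $k$-scheme $H$ of finite type. On such a curve, some element of $V_{m_0}$ is non-zero. Multiplying it by the sections of $L^{m-m_0}$ shows that the curve imposes at least $m-m_0+1$ linear conditions on $V_m$. If this number exceeds $\dim H$, the incidence variety does not dominate $V_m\otimes k$. Then (ii) holds on a dense Zariski open subset of $V_m\otimes k$. This subset meets every class of $V_m/\varpi V_m$, because these classes are Zariski dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loci}]
Corollary~\ref{cor:projective} and Lemma~\ref{lem:operations} show that (ii) implies (i). Assume (i), and take $\cC_0\subset\cY\subset\cP$ and $\cY\to\cT$ from Lemmas~\ref{lem:divisors} and~\ref{lem:ambient}.

\smallskip\noindent\emph{Step 1.}
We choose a polarization that singles out the fibers. Over a connected component of $\cT_0$, number the vertices of the chart $1,\dots,m$, and put $c_v=(m+1)^m+(m+1)^{v-1}$. For non-negative integers $a_v$,
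\begin{equation}\label{eq:digits}
\sum a_vc_v=\sum c_v\quad\Longrightarrow\quad a_1=\dots=a_m=1.
\end{equation}
Indeed, the equality forces $\sum a_v\le m$, and we can then compare digits in base $m+1$.

For $d$ a common multiple of the sums $\sum c_v$ over the components of $\cT_0$, put $d_v=d\,c_v/\sum c_v$. The line bundle $A_d=\cO(\sum d_v\xi_v)$ on $\cC_0$ has degree $d$ on all fibers. It is ample, because the base is affine and every component of every fiber meets some $\xi_v$. Let $L_\cP$ be very ample on $\cP$. Take $d$ so large that $A_d\otimes L_\cP^{-1}$ is globally generated on $\cC_0$, and so defines a morphism $\cC_0\to\bP^c$. Replace $\cY$ by the schematic closure of its graph in $\cY\times\bP^c$. This does not change $\cY|_{\cT_0}$.

Embed $\cT$ in $\bP^a$ by the $(d+1)$-st power of a very ample line bundle. Then $\cY$ embeds in $\cP'=\cP\times\bP^c\times\bP^a$. Apply Lemma~\ref{lem:hypersurface} with $L=L_\cP\boxtimes\cO(1,1,1)$ to obtain $\cX$. Let $\fX$ be obtained from its completion by removing the $D_J$ such that $\Delta^J$ is not a face of $S$, and let $X$ be the generic fiber. On each fiber $C_t$, $t\in\cT_0(\Kc)$, the bundle $L$ restricts to $A_d$. So these fibers are stable maps of degree $d$ into $X$, and $Z\subset\Mr(X,d)$.

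\smallskip\noindent\emph{Step 2.}
Let $f\colon C'\to X$ be any $n$-pointed genus $g$ stable map of degree $d$ over $K$. By GAGA and Lemma~\ref{lem:hypersurface}, its image lies in $\cY_K$. A curve of $\cY_K$ which is not contracted in $\cT$ has degree greater than $d$. So the image, being connected, lies over a single point $t\in\cT(K)=\cT(\Kc)$. Points of $X$ do not specialize to $D_0$, so Lemma~\ref{lem:ambient}(ii) gives $t\in\cT_0(\Kc)$.

Thus $f_*[C']$ is an effective cycle of degree $d$ supported on $C_t$. Let $a_v$ be its multiplicity along the component containing $\xi_v(t)$. Then $\sum a_vd_v=d$, and \eqref{eq:digits} gives $f_*[C']=[C_t]$.

\smallskip\noindent\emph{Step 3.}
It follows that the union $C''$ of the non-contracted components of $C'$ is a partial normalization of $C_t$. A connected component of the union of the other components maps to a point of $C_t$. So it meets $C''$ either in one point, or in the two points above a normalized node.

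Hence $C'$ is obtained from $C_t$ as follows. Forget all marked points. Insert contracted curves at some nodes. Normalize some other nodes, each of which is non-separating at its turn because $C'$ is connected. Finally, attach contracted curves at smooth points and stabilize; a marked point on $C''$ is produced by attaching a rational curve with one marking. By Lemma~\ref{lem:operations}, the tropicalization of $f$ is obtained from $\tau_T(t)\in Z$ by the operations (O1)--(O4). It lies in $Z$, because $Z$ is saturated. So $\Mr(X,d)=Z$.
\end{proof}

\begin{rem}\label{rem:proper}
The proof produces a smooth projective variety $\cX_k$ whose Clemens polytope is a simplex with facet $\Delta^I$. Its realizable tropical maps of degree $d$ lying in this facet are exactly the members of $Z$.

One cannot in general make $Z$ the whole realizable locus of a projective variety. Let $S$ be a point, let $(g,n)=(1,0)$, and let $Z$ consist of the circles of length in $[1,2]$. This set is compact, polyhedral and saturated. If it were such a locus, it would be the tropicalization of a family over a proper $k$-scheme with no non-separating nodes. The $j$-invariant of the Jacobian would be a regular function on that scheme. The length $-\val j$ of the circle would then take only finitely many values, a contradiction.
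\end{rem}

\begin{thebibliography}{99}
\bibitem{ACP} D.~Abramovich, L.~Caporaso, S.~Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).
\bibitem{ACGS} D.~Abramovich, Q.~Chen, M.~Gross, B.~Siebert, \emph{Decomposition of degenerate Gromov--Witten invariants}, Compos. Math. 156 (2020).
\bibitem{AO} D.~Abramovich, F.~Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics}, Contemp. Math. 276 (2001); arXiv:math/9808074.
\bibitem{SGA4} M.~Artin, A.~Grothendieck, J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.
\bibitem{BPR} M.~Baker, S.~Payne, J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013).
\bibitem{BL} S.~Bosch, W.~L\"utkebohmert, \emph{Formal and rigid geometry II. Flattening techniques}, Math. Ann. 296 (1993).
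\bibitem{BFJ} S.~Boucksom, C.~Favre, M.~Jonsson, \emph{Singular semipositive metrics in non-Archimedean geometry}, J. Algebraic Geom. 25 (2016).
\bibitem{CCUW} R.~Cavalieri, M.~Chan, M.~Ulirsch, J.~Wise, \emph{A moduli stack of tropical curves}, Forum Math. Sigma 8 (2020).
\bibitem{CHT} K.~Christ, X.~He, I.~Tyomkin, \emph{Balancing properties of tropical moduli maps}, arXiv:2403.15686.
\bibitem{Conrad} B.~Conrad, \emph{Relative ampleness in rigid geometry}, Ann. Inst. Fourier 56 (2006).
\bibitem{CNS} G.~Corrigan, N.~Nabijou, D.~Simms, \emph{Universality for tropical and logarithmic maps}, \'Epijournal G\'eom. Alg\'ebrique.
\bibitem{DM} P.~Deligne, D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).
\bibitem{Ducros} A.~Ducros, \emph{Espaces de Berkovich, polytopes, squelettes et mod\`eles}, Confluentes Math. 4 (2012).
\bibitem{EHKV} D.~Edidin, B.~Hassett, A.~Kresch, A.~Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. 123 (2001).
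\bibitem{GS} M.~Gross, B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013).
\bibitem{Huber} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.
\bibitem{KP} E.~Katz, S.~Payne, \emph{Realization spaces for tropical fans}, arXiv:0909.4582.
\bibitem{KY} S.~Keel, T.~Y.~Yu, \emph{The Frobenius structure theorem for affine log Calabi--Yau varieties containing a torus}, Ann. of Math. 198 (2023).
\bibitem{KA} S.~Kleiman, A.~Altman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra 7 (1979).
\bibitem{Knudsen} F.~Knudsen, \emph{The projectivity of the moduli space of stable curves II}, Math. Scand. 52 (1983).
\bibitem{Lipshitz} L.~Lipshitz, \emph{Rigid subanalytic sets}, Amer. J. Math. 115 (1993).
\bibitem{Martin} F.~Martin, \emph{Dimensions in non-Archimedean geometries}, arXiv:1401.6942.
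\bibitem{Ran1} D.~Ranganathan, \emph{Superabundant curves and the Artin fan}, Int. Math. Res. Not. (2017).
\bibitem{Ran2} D.~Ranganathan, \emph{Skeletons of stable maps II: superabundant geometries}, Res. Math. Sci. 4 (2017); arXiv:1609.07090.
\bibitem{Yu} T.~Y.~Yu, \emph{Tropicalization of the moduli space of stable maps}, Math. Z. 281 (2015); arXiv:1407.8444.
\bibitem{YuGromov} T.~Y.~Yu, \emph{Gromov compactness in non-archimedean analytic geometry}, J. Reine Angew. Math. 741 (2018); arXiv:1401.6452.
\end{thebibliography}

\end{document}
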